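\documentclass[12pt]{article}
\usepackage[a4paper,hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cl}[prop]{Claim}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of Anderson localisation\\ for quasi-one-dimensional random operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2021, Macera and Sodin proved localisation for a general class of random block Jacobi operators with possibly singular distributions: the spectrum is pure point, and the eigenfunctions and the eigenfunction correlator decay at least at the rate of the slowest Lyapunov exponent. We give a simpler proof of both results, under the same assumptions and with the same rate.

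The proof uses no Green functions, no Wegner-type estimate and no resolvent expansion. It bounds the product of the values of an eigenfunction at two sites, by cutting the line into two independent halves and sliding the cut from one site to the other.
\end{abstract}

\section{Introduction}

\subsection{The model, transfer matrices and Lyapunov exponents}

Fix $W\geq1$. Let $L_x\in\GL(W,\R)$ and $V_x=V_x^\intercal\in\R^{W\times W}$, $x\in\Z$, be jointly independent random matrices. The $L_x$ have a common distribution with support $\mathcal L$, and the $V_x$ have a common distribution with support $\mathcal V$. The assumptions are those of \cite{MS}:
\begin{enumerate}
\item[(A)] $\EE(\|V_0\|^\eta+\|L_0\|^\eta+\|L_0^{-1}\|^\eta)<\infty$ for some $\eta>0$;
\item[(B)] some $L_*\in\mathcal L$ belongs to the Zariski closure of the group generated by $\mathcal L\mathcal L^{-1}$;
\item[(C)] the only subspaces invariant under all of $\mathcal V$ are $\{0\}$ and $\R^W$, and some two elements of $\mathcal V$ differ by a matrix of rank one.
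\end{enumerate}
We study the operator
\[
(H\psi)(x)=L_x\psi(x+1)+V_x\psi(x)+L_{x-1}^\intercal\psi(x-1)
\]
in $\ell_2(\Z\to\mathbb C^W)$. By Carleman's criterion, it is almost surely essentially self-adjoint on finitely supported sequences.

Let $\Lambda\subset\Z$ be an interval, finite or infinite. A \emph{solution on $\Lambda$} at energy $E\in\R$ is a function $\psi:\Z\to\R^W$ which vanishes outside $\Lambda$ and satisfies $(H\psi)(x)=E\psi(x)$ for $x\in\Lambda$. For such a function, the vectors
\begin{equation}\label{eq:u}
u(x)=\binom{\psi(x)}{L_{x-1}^\intercal\psi(x-1)}
\end{equation}
obey $u(x+1)=T_xu(x)$ for $x\in\Lambda$, where
\begin{equation}\label{eq:T}
T_x=T_x(E)=\begin{pmatrix}L_x^{-1}&0\\0&L_x^\intercal\end{pmatrix}
\begin{pmatrix}E\one-V_x&-\one\\ \one&0\end{pmatrix}.
\end{equation}
The matrix-valued functions $T_x(\cdot)$ are independent and identically distributed. Put $\Phi_{x,x}=\one$, and $\Phi_{x,y}=T_{x-1}\cdots T_y=\Phi_{y,x}^{-1}$ for $x>y$. We write $\Phi_N$ for $\Phi_{N,0}$.

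Both factors in \eqref{eq:T} belong to the symplectic group
\[
\Sp(2W,\R)=\{\Phi:\Phi^\intercal J\Phi=J\},\qquad J=\begin{pmatrix}0&-\one\\ \one&0\end{pmatrix}.
\]
In this group $\Phi^{-1}=-J\Phi^\intercal J$. Hence $\Phi$ and $\Phi^{-1}$ have the same singular values, and $T_x^{-1}$, like $T_x$, is affine in $E$. By (A) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mom}
\EE\max_{E\in I}\|T_0(E)\|^{\eta/2}<\infty\quad\text{for every compact interval } I.
\end{equation}

A subspace $F\subset\R^{2W}$ is \emph{Lagrangian} if $F^\perp=JF$. Such subspaces form a compact set, on which $\Sp(2W,\R)$ acts transitively. Two examples are $F_+=\R^W\times\{0\}$ and $F_-=\{0\}\times\R^W$. A solution on $[\alpha,\beta]$ has $u(\alpha)\in F_+$ and $u(\beta+1)\in F_-$.

Writing $s_1\geq s_2\geq\cdots$ for singular values, define the Lyapunov exponents by
\[
\gamma_j(E)=\lim_{N\to\infty}\frac1N\,\EE\log s_j(\Phi_N(E)).
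\]
(In \cite{MS} they are defined without the factor $L_{x-1}^\intercal$ in \eqref{eq:u}. By (A), this changes the expectations only by a bounded amount.) The exponent $\gamma_W(E)$ is positive for every $E$; see Section~\ref{s:prelim}.

\subsection{The main results}

\begin{thm}\label{thm:1}
Assume (A)--(C). With probability one, $H$ has pure point spectrum, and every eigenfunction $\psi$, with eigenvalue $E$, satisfies
\begin{equation}\label{eq:thm1}
\limsup_{x\to\pm\infty}\frac1{|x|}\log\|\psi(x)\|\leq-\gamma_W(E).
\end{equation}
\end{thm}

For regular distributions, localisation in one dimension goes back to Goldsheid--Molchanov--Pastur \cite{GMP} and Kunz--Souillard \cite{KS}, and on the strip to Goldsheid \cite{G80} and Lacroix \cite{Lacr}. Singular distributions were first handled by multi-scale analysis: by Carmona--Klein--Martinelli \cite{CKM} for $W=1$, and by Klein--Lacroix--Speis \cite{KLS} on the strip. Single-scale proofs for $W=1$ are due to Bucaj et al.\ \cite{B+}, Jitomirskaya--Zhu \cite{JZ}, Gorodetski--Kleptsyn \cite{GorKl} and Rangamani \cite{R}. Theorem~\ref{thm:1} as stated is due to Macera and Sodin \cite{MS}, whose proof is the simplest earlier one known to us for general $W$.

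The second result concerns the eigenfunction correlator (see \cite{AW}). Let $H_\Lambda$ be the restriction of $H$ to $\ell_2(\Lambda\to\mathbb C^W)$. For a compact interval $I\subset\R$, let
\[
Q_I(x,y)=\sup_\Lambda\,\sup_f\|f(H_\Lambda)_{x,y}\|,
\]
where $\Lambda$ runs over the finite intervals containing $x$ and $y$, and $f$ over the Borel functions supported in $I$ with $|f|\leq1$.

\begin{thm}\label{thm:2}
Assume (A)--(C). Let $I$ be a compact interval and let $\gamma<\inf_I\gamma_W$. There are $C,c>0$ such that
\begin{equation}\label{eq:tail}
\PP\left\{Q_I(x,y)>e^{-\gamma|x-y|}\right\}\leq Ce^{-c|x-y|},\qquad x,y\in\Z.
\end{equation}
Consequently, with probability one, for every $y$,
\begin{equation}\label{eq:thm2}
\limsup_{x\to\pm\infty}\frac1{|x|}\log Q_I(x,y)\leq-\inf_{E\in I}\gamma_W(E).
\end{equation}
\end{thm}

The assertion \eqref{eq:thm2} is \cite[Theorem 2]{MS}. The argument there has an exceptional probability $Ce^{-c\sqrt{|x-y|}}$, so \eqref{eq:tail} is somewhat stronger. Since $Q_I\leq1$, it also bounds $\EE Q_I(x,y)$; for the exponential decay of this expectation see Ge--Zhao \cite{GZ} and Macera \cite{M}.

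\subsection{Main ingredients of the proof}

We need only one estimate on products of random matrices. Let
\[
m(\Phi,F)=\min\{\|\Phi v\|:v\in F,\ \|v\|=1\}.
\]

\begin{prop}\label{prop:LD}
Assume (A)--(C), and let $0<\gamma<\gamma_W(E_0)$. There are a compact interval $I$ containing $E_0$ in its interior, and $C,\theta>0$, such that
\begin{equation}\label{eq:LD}
\PP\left\{m(\Phi_{x,y}(E),F)\leq e^{\gamma|x-y|-t}\right\}\leq Ce^{-\theta t}
\end{equation}
for all $E\in I$, $x,y\in\Z$, $t\in\R$ and Lagrangian $F$.
\end{prop}

This is a one-sided version of the large deviation estimates used in \cite{KLS,MS}. In Section~\ref{s:tm} we derive it from three classical qualitative theorems, each applied at the single energy $E_0$.

The idea of the rest of the proof is as follows. Cut the line at a point $z$ between $0$ and $n$. At a typical energy, a solution arriving from the left grows by $e^{\gamma z}$ on its way from $0$ to $z$. Likewise, a solution arriving from the right grows by $e^{\gamma(n-z)}$ on its way from $n$ to $z$. Each statement has its exceptional energies, but the two exceptional sets are independent, and so they are very likely to be disjoint. Thus, for every energy and every cut, at least one of the statements is true. The first is trivial at $z=0$ and the second at $z=n$. As we slide the cut, we must therefore find two neighbouring positions with the first statement true at one and the second at the other. Their product gives the full rate $e^{-\gamma n}$.

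This argument replaces the Green function formulae, the Wegner-type estimate, the iterated resolvent identity and the singular-integral bound on the correlator in \cite{MS}. The continuity of $\gamma_W$ is not needed either.

Several ingredients are borrowed. We prove disjointness by testing each set at the boundary points of the other, as in \cite[Section 2.3]{MS}; this device is related to the two-box argument of von Dreifus--Klein \cite{vDK}. The symplectic coordinates and the reduction to \cite{G95} also follow \cite{MS}. Bounds on $\|\psi(x)\|\|\psi(y)\|$ which can be summed over eigenfunctions appear in Germinet--Klein \cite{GK}. The picture of a solution which grows up to a turning point and then decays is familiar for $W=1$ \cite{Du,GorKl}. Finally, Macera \cite{M} obtains decay at a non-sharp rate from a single use of the alternative that one of two sites is non-resonant, relying on the main proposition of \cite{MS}.

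\section{Proof of the main theorems}

\subsection{The main technical proposition}

Both theorems follow from a two-point inequality.

\begin{prop}\label{prop:main}
Assume (A)--(C), and let $0<\gamma<\gamma_W(E_0)$. There are a compact interval $I$ containing $E_0$ in its interior, and $C,c>0$, with the following property. Let $x,y\in\Z$ and $n=|x-y|\geq1$. With probability at least $1-Ce^{-cn}$, the inequality
\begin{equation}\label{eq:main}
\|\psi(x)\|\,\|\psi(y)\|\leq e^{-\gamma n}\sum_{|w-y|\leq3n^2}\|\psi(w)\|^2
\end{equation}
holds simultaneously for all $E\in I$, all intervals $\Lambda\ni x,y$, and all solutions $\psi$ on $\Lambda$ at energy $E$.
\end{prop}

Take $I$ from Proposition~\ref{prop:LD} and fix $\epsilon>0$. Since $\gamma<\gamma_W(E_0)$ and $\epsilon$ are arbitrary, it is enough to prove \eqref{eq:main} with $\gamma-4\epsilon$ in place of $\gamma$. By translation invariance, we may assume that $\{x,y\}=\{0,n\}$. The constants $C,c>0$ below may change from line to line. They do not depend on $n$, on $E\in I$, or on any lattice site.

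\subsection{Resonant energies}

A \emph{trajectory} at energy $E$ is a non-zero sequence $u:\Z\to\R^{2W}$ such that $u(w+1)=T_w(E)u(w)$ for all $w$. Let $z\in\{0,\dots,n\}$.

We write $E\in\Res_z^-$ if there are a trajectory $u$ at energy $E\in\R$ and a site $a\in[-n^2,0]$, with $u(a)\in F_+$ or $a=-n^2$, such that
\begin{equation}\label{eq:left}
\|u(0)\|^2\geq e^{-2\gamma z+2\epsilon n}\left(\|u(a)\|^2+\|u(z)\|^2\right).
\end{equation}
Symmetrically, $E\in\Res_z^+$ if there are a trajectory $u$ and a site $b\in[n,n+n^2]$, with $u(b)\in F_-$ or $b=n+n^2$, such that
\begin{equation}\label{eq:right}
\|u(n)\|^2\geq e^{-2\gamma(n-z)+2\epsilon n}\left(\|u(b)\|^2+\|u(z)\|^2\right).
\end{equation}
The two alternatives for $a$ and $b$ correspond to the end of $\Lambda$ being near or far. Two properties are immediate from the definition.
\begin{itemize}
\item $\Res_0^-=\Res_n^+=\varnothing$, since $e^{2\epsilon n}>1$ and a trajectory never vanishes.
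\item $\Res_z^-$ is determined by $(T_w)_{w<z}$, and $\Res_z^+$ by $(T_w)_{w\geq z}$. Hence these two sets are independent.
\end{itemize}
In the next two claims we treat $\Res^-_z$. The proofs for $\Res_z^+$ are obtained by the reflection $w\mapsto n-w$, with $F_-$ in place of $F_+$.

\begin{cl}\label{cl:count}
The set $\Res_z^\pm$ is closed and has at most $16Wn^4$ boundary points.
\end{cl}

\begin{proof}
Fix $a$. The right-hand side of \eqref{eq:left} minus the left-hand side is a quadratic form in the vector $u(a)$, which ranges over $F_+$ or $\R^{2W}$. Its matrix $P(E)$ has size at most $2W$, and the entries are polynomials in $E$ of degree at most $2(n^2+n)\leq4n^2$.

The site $a$ contributes to $\Res_z^-$ the closed set on which $P(E)$ fails to be positive definite. If this set has a boundary point, then $\det P$ vanishes at that point, but does not vanish identically. So there are at most $8Wn^2$ boundary points. Now take the union over the $n^2+1\leq2n^2$ values of $a$.
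\end{proof}

\begin{cl}\label{cl:prob}
For each $E\in I$, $\;\PP\{E\in\Res_z^\pm\}\leq Ce^{-cn}$.
\end{cl}

\begin{proof}
By a union bound, it suffices to consider one value of $a$. The Lagrangian subspace $F=\Phi_{0,a}F_+$ is independent of $\Phi_z$. Outside an event of probability $Ce^{-cn}$,
\begin{equation}\label{eq:three}
m(\Phi_z,F)\geq3e^{\gamma z-\epsilon n},\qquad
m(\Phi_{0,-n^2},F_+)\geq e^{\gamma n^2/2},\qquad
\|\Phi_z\|\leq e^{\gamma n^2/2}.
\end{equation}
The first two bounds come from \eqref{eq:LD}. The third comes from Markov's inequality, since $\EE\|\Phi_z\|^{\eta/2}\leq C^n$ by \eqref{eq:mom}.

Assume \eqref{eq:three}, and let $u$ be a trajectory with $u(a)\in F_+$ or $a=-n^2$. Write $u(0)=f+r$ with $f\in F$ and $r\in F^\perp$. We first show that
\begin{equation}\label{eq:r}
\|\Phi_z\|\,\|r\|\leq\|u(a)\|.
\end{equation}
If $u(a)\in F_+$, then $r=0$. Otherwise $a=-n^2$. Since $F^\perp=JF$, we have $r=J\Phi_{0,a}v$ with $v\in F_+$. As $\Phi_{0,a}$ is symplectic,
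\[
\|r\|^2=\langle u(0),r\rangle=\langle\Phi_{0,a}u(a),J\Phi_{0,a}v\rangle=\langle u(a),Jv\rangle
\leq\frac{\|u(a)\|\,\|r\|}{m(\Phi_{0,a},F_+)}.
\]
The denominator is at least $\|\Phi_z\|$, which proves \eqref{eq:r}.

Now $\Phi_zf=u(z)-\Phi_zr$ and $m(\Phi_z,F)\leq\|\Phi_z\|$, so
\[
m(\Phi_z,F)\|u(0)\|\leq\|\Phi_zf\|+\|\Phi_z\|\|r\|\leq\|u(z)\|+2\|u(a)\|
\leq\sqrt5\left(\|u(a)\|^2+\|u(z)\|^2\right)^{1/2}.
\]
Since $\sqrt5<3$, the first bound in \eqref{eq:three} rules out \eqref{eq:left}.
\end{proof}

\subsection{Sliding the cut: proof of Proposition~\ref{prop:main}}

If the compact set $\Res_z^-\cap\Res_z^+\cap\, I$ is not empty, its smallest element is either $\min I$, or a boundary point of $\Res_z^-$, or a boundary point of $\Res_z^+$. Condition on $(T_w)_{w<z}$. The boundary points of $\Res_z^-$ in $I$ then become fixed energies, and by Claim~\ref{cl:prob} each of them lies in $\Res_z^+$ with probability at most $Ce^{-cn}$. The same holds with the sides exchanged. By Claim~\ref{cl:count},
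\[
\PP\left\{\Res_z^-\cap\Res_z^+\cap\, I\neq\varnothing\right\}\leq(1+32Wn^4)\,Ce^{-cn}.
\]
Sum this over $z$, and apply (A) and Markov's inequality to the matrices $L_w$. We find that, with probability at least $1-Ce^{-cn}$,
\begin{equation}\label{eq:good}
\Res_z^-\cap\Res_z^+\cap\, I=\varnothing\quad(0\leq z\leq n),\qquad
\|L_w\|^2\leq e^{\epsilon n}\quad(|w|\leq2n^2).
\end{equation}

Assume \eqref{eq:good} and let $E\in I$. Let $z$ be the largest element of $\{0,\dots,n-1\}$ with $E\notin\Res_z^-$; it exists because $\Res_0^-=\varnothing$. Then $E\notin\Res_{z+1}^+$. Indeed, either $z+1=n$ and this set is empty, or $E\in\Res_{z+1}^-$ and \eqref{eq:good} applies.

Let $\psi\neq0$ be a solution at energy $E$ on an interval $\Lambda\ni0,n$, and put
\[
a=\max(\inf\Lambda,\,-n^2),\qquad b=\min(\sup\Lambda+1,\,n+n^2).
\]
On $[a,b]$, the vectors \eqref{eq:u} coincide with a trajectory $u$ which meets the conditions imposed at $a$ and at $b$. Hence \eqref{eq:left} fails at the cut $z$, and \eqref{eq:right} fails at the cut $z+1$. With $M=\max_{a\leq w\leq b}\|u(w)\|$, this gives
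\[
\|u(0)\|\leq\sqrt2\,e^{-\gamma z+\epsilon n}M,\qquad
\|u(n)\|\leq\sqrt2\,e^{-\gamma(n-z-1)+\epsilon n}M.
\]
Multiply the two inequalities and use the bound on $L_w$ from \eqref{eq:good}:
\begin{equation}\label{eq:product}
\|u(0)\|\,\|u(n)\|\leq2e^\gamma e^{-(\gamma-2\epsilon)n}M^2
\leq2e^\gamma e^{-(\gamma-3\epsilon)n}\sum_{w=a-1}^{b}\|\psi(w)\|^2.
\end{equation}
The left-hand side is at least $\|\psi(0)\|\|\psi(n)\|$, and every site in the sum is within $3n^2$ of both $0$ and $n$. This proves \eqref{eq:main} with the rate $\gamma-4\epsilon$ as soon as $e^{\epsilon n}\geq2e^\gamma$. The finitely many remaining values of $n$ are covered by increasing $C$. \qed

\subsection{Spectral localisation: proof of Theorem~\ref{thm:1}}

For each rational $\gamma>0$, cover the set $\{E:\gamma_W(E)>\gamma\}$ by countably many of the intervals provided by Proposition~\ref{prop:main}. By the Borel--Cantelli lemma, the following event has probability one: for each of these countably many pairs $(\gamma,I)$, the conclusion of the proposition holds for $y\in\{0,1\}$ and all sufficiently large $|x|$.

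On this event, let $\psi\neq0$ be a polynomially bounded solution on $\Z$, at any energy $E$. Then $\psi(y)\neq0$ for $y=0$ or $y=1$, and the sum in \eqref{eq:main} grows at most polynomially in $|x|$. Hence the upper limit in \eqref{eq:thm1} is at most $-\gamma$ for every rational $\gamma\in(0,\gamma_W(E))$. So $\psi$ satisfies \eqref{eq:thm1}, and in particular is square-summable.

This applies to the real and imaginary parts of any eigenfunction, which proves the decay. By Schnol's lemma (see \cite{Han}), the spectral measures of $H$ are carried by the energies which admit a non-zero polynomially bounded solution.\footnote{Here is the usual proof. Let $\mu_{x,y}(B)=\one_B(H)_{x,y}$ and $\rho=\sum_x(1+x^2)^{-1}\tr\mu_{x,x}$. Then $\|\mu_{x,y}(B)\|^2\leq(1+x^2)(1+y^2)\rho(B)^2$. For $\rho$-almost every $E$, the columns of $x\mapsto\frac{d\mu_{x,y}}{d\rho}(E)$ are therefore $O(|x|)$. They are solutions, because $H\one_B(H)_{\cdot,y}=\int_BE\,d\mu_{\cdot,y}$ for bounded $B$. They do not all vanish, by the definition of $\rho$.} We have shown that all such energies are eigenvalues. There are only countably many eigenvalues, so the spectrum is pure point. \qed

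\subsection{Eigenfunction correlator: proof of Theorem~\ref{thm:2}}

Since $Q_I\leq1$, we may assume that $\gamma>0$. Choose $\gamma'\in(\gamma,\inf_I\gamma_W)$, and cover $I$ by finitely many of the intervals which Proposition~\ref{prop:main} provides for $\gamma'$. Let $n=|x-y|\geq 1$. With probability at least $1-Ce^{-cn}$, the inequality \eqref{eq:main} holds with the rate $\gamma'$ for all $E\in I$ and all $\Lambda\ni x,y$.

For a finite interval $\Lambda\ni x,y$, take a real orthonormal basis $(\psi_k)$ of eigenvectors of $H_\Lambda$, with eigenvalues $E_k$. Extended by zero, they are solutions on $\Lambda$, and $\sum_k\|\psi_k(w)\|^2\leq W$ for every $w$. On the above event, for any $f$ as in the definition of $Q_I$,
\[
\|f(H_\Lambda)_{x,y}\|\leq\sum_{k:\,E_k\in I}\|\psi_k(x)\|\,\|\psi_k(y)\|\leq W(6n^2+1)\,e^{-\gamma'n}.
\]
The right-hand side does not depend on $\Lambda$ or $f$, and is at most $e^{-\gamma n}$ for large $n$. This proves \eqref{eq:tail}. The Borel--Cantelli lemma, applied along a sequence $\gamma\uparrow\inf_I\gamma_W$, gives \eqref{eq:thm2}. \qed

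\section{Properties of transfer matrices}\label{s:tm}

\subsection{Preliminaries}\label{s:prelim}

We quote three classical theorems.
\begin{enumerate}
\item[(i)] (Goldsheid \cite{G95}.) If (C) holds, then for every $E\in\R$ the matrices $S(V)=\left(\begin{smallmatrix}E\one-V&-\one\\ \one&0\end{smallmatrix}\right)$, $V\in\mathcal V$, generate a Zariski-dense subgroup of $\Sp(2W,\R)$.
\item[(ii)] (Goldsheid--Margulis \cite{GM}.) Let $g_j\in\Sp(2W,\R)$ be independent and identically distributed, with $\EE\log\|g_1\|<\infty$. If the support of $g_1$ generates a Zariski-dense subgroup, then the $W$-th Lyapunov exponent of $g_k\cdots g_1$ is positive.
\item[(iii)] (Furstenberg \cite{F}; see \cite[Part A, Corollary III.3.4]{BL}.) Let $g_j\in\GL(d,\R)$ be independent and identically distributed, with $\EE\log_+\|g_1^{\pm1}\|<\infty$. Suppose that no finite union of proper non-zero subspaces is invariant under the support of $g_1$. Then, uniformly in unit vectors $\xi$,
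\[
\lim_{k\to\infty}\frac1k\,\EE\log\|g_k\cdots g_1\xi\|=\lim_{k\to\infty}\frac1k\,\EE\log\|g_k\cdots g_1\|.
\]
\end{enumerate}

\begin{cl}\label{cl:dense}
For every $E$, the support of $T_0(E)$ generates a Zariski-dense subgroup of $\Sp(2W,\R)$. In particular, $\gamma_W(E)>0$.
\end{cl}

\begin{proof}
Let $G$ be the Zariski closure of this subgroup, and let $\Delta(A)=\diag(A,(A^{-1})^\intercal)$. By \eqref{eq:T}, $G$ contains $\Delta(L)^{-1}S(V)$ for all $L\in\mathcal L$ and $V\in\mathcal V$. Taking quotients, we see that the Zariski-closed group $K=\{A\in\GL(W,\R):\Delta(A)\in G\}$ contains $\mathcal L^{-1}\mathcal L$. Since
\[
L_*^{-1}(L\widehat L^{-1})L_*=(L_*^{-1}L)(\widehat L^{-1}L_*)\in K\qquad(L,\widehat L\in\mathcal L),
\]
the group $L_*KL_*^{-1}$ contains $\mathcal L\mathcal L^{-1}$. By (B) it contains $L_*$, so $L_*\in K$. Therefore $S(V)\in G$ for all $V\in\mathcal V$, and we can apply (i) and (ii).
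\end{proof}

\begin{cl}\label{cl:mean}
For every $E$,
\[
\liminf_{k\to\infty}\frac1k\inf_F\EE\log m(\Phi_k(E),F)\geq\gamma_W(E),
\]
where the infimum is over Lagrangian subspaces.
\end{cl}

\begin{proof}
Let $\xi_F\in\bigwedge^W\R^{2W}$ be the wedge product of an orthonormal basis of $F$, and let $\mathcal X$ be the span of all the $\xi_F$. This is the representation of $\Sp(2W,\R)$ generated by the highest weight vector $\xi_{F_+}$, so it is irreducible. If a finite union of subspaces of $\mathcal X$ is invariant under the support of $T_0$, then by Claim~\ref{cl:dense} it is invariant under $\Sp(2W,\R)$. This group is connected, so it preserves each maximal subspace of the union, and such a subspace must be $\{0\}$ or $\mathcal X$. Thus (iii) applies to the action of the $T_x$ on $\mathcal X$.

Every $\Phi\in\Sp(2W,\R)$ can be written as $O_1\Delta(\diag(s_1,\dots,s_W))O_2$, with $O_1,O_2$ orthogonal and symplectic. Hence its norm on $\mathcal X$ is $s_1(\Phi)\cdots s_W(\Phi)$, and (iii) gives
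\[
\frac1k\,\EE\log\|(\wedge^W\Phi_k)\xi_F\|\longrightarrow\gamma_1+\dots+\gamma_W\quad\text{uniformly in }F.
\]
The norm on the left is the product of the $W$ singular values of $\Phi_k|_F$. It is therefore at most $s_1(\Phi_k)\cdots s_{W-1}(\Phi_k)\,m(\Phi_k,F)$, and the claim follows.
\end{proof}

\subsection{Large deviations: proof of Proposition~\ref{prop:LD}}\label{s:LD}

We pass from the mean of the logarithm to a small negative moment, as is done for $W=1$ in \cite{CKM}. By Claim~\ref{cl:mean}, we can fix $k$ so that
\[
X_F(E)=\log m(\Phi_k(E),F)-\gamma k
\]
satisfies $\EE X_F(E_0)\geq1$ for all Lagrangian $F$. Since $\|\Phi\|^{-1}\leq m(\Phi,F)\leq\|\Phi\|$, for $|E-E_0|\leq1$ we have
\[
|X_F(E)|\leq Y:=\gamma k+\sum_{x=0}^{k-1}\max_{|E'-E_0|\leq1}\log\|T_x(E')\|,
\]
and $\EE e^{\eta Y/2}<\infty$ by \eqref{eq:mom}. The inequality $e^{-v}\leq1-v+v^2e^{|v|}$ shows that, for a sufficiently small $\theta\in(0,\eta/4]$ and all $F$,
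\[
\EE e^{-\theta X_F(E_0)}\leq1-\theta+\theta^2\,\EE\,Y^2e^{\theta Y}\leq1-\theta/2.
\]
By dominated convergence, $\EE e^{-\theta X_F(E)}$ is jointly continuous in $E$ and $F$. As $F$ ranges over a compact set, there is an interval $I=[E_0-\delta,E_0+\delta]$, $0<\delta\leq1$, such that
\begin{equation}\label{eq:block}
\EE e^{-\theta X_F(E)}\leq1\quad\text{for all $E\in I$ and all Lagrangian $F$.}
\end{equation}

It is clear from the definition that $m(\Phi'\Phi,F)\geq m(\Phi',\Phi F)\,m(\Phi,F)$. Split $\Phi_N$ into blocks of $k$ factors, followed by one shorter block. The subspace on which a block acts is Lagrangian and is determined by the preceding blocks. We integrate out the blocks one at a time, starting from the last. The short block contributes at most $\EE e^{\theta Y}$, and each full block contributes at most $1$ by \eqref{eq:block}. Hence
\[
\EE\exp\left\{-\theta\left(\log m(\Phi_N(E),F)-\gamma N\right)\right\}\leq\EE e^{\theta Y},\qquad N\geq0,\ E\in I.
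\]
Markov's inequality now gives \eqref{eq:LD} for $x\geq y$.

For $x<y$, apply the same argument to the matrices $T_{-1}^{-1},T_{-2}^{-1},\dots$. Their support generates the same group. They satisfy \eqref{eq:mom} and have the same Lyapunov exponents, because inversion preserves the singular values of a symplectic matrix. Finally, take the smaller of the two intervals, the smaller $\theta$ and the larger $C$; for $t\leq0$ the bound is trivial, as $C\geq1$. \qed

\section{On generalisations}

\paragraph{Other distributions} Assumptions (B)--(C), and the independence of $L_x$ from $V_x$, were used only in Claim~\ref{cl:dense}. Suppose instead that the pairs $(L_x,V_x)$ are independent and identically distributed, that (A) holds, and that the support of $T_0(E)$ generates a Zariski-dense subgroup for every $E$ in a compact interval $I$. The same proof gives Theorem~\ref{thm:1} for the spectrum in $I$, and Theorem~\ref{thm:2} for $I$. This recovers \cite[Theorem 3]{MS}.

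\paragraph{The half-line} Let $L_x\equiv\one$, and impose the boundary condition $u(0)\in F$, where $F$ is a fixed Lagrangian subspace. In the definition of $\Res_z^-$, allow only $a=0$ and $u(0)\in F$. Claims~\ref{cl:count} and~\ref{cl:prob} remain valid, now with $r=0$. Hence so does the first inequality in \eqref{eq:product}, with $a=0$ and $b=n+n^2$. Since $u(0)\neq0$, it follows as before that almost surely every non-zero polynomially bounded solution obeying the boundary condition decays at least at the rate $\gamma_W(E)$. Together with Schnol's lemma on the half-line, this recovers \cite[Theorem 4]{MS}.

\end{document}
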